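# A Generalized Tavis-Cummings Hamiltonian and Supersymmetric Shape-Invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hermitian coupled-channel Hamiltonians are constructed which describe $N$ inequivalent two-level atoms interacting with a shape-invariant system. They exist for arbitrary $N$ for the Coulomb, Rosen-Morse, Eckart, Morse, Scarf and Pöschl-Teller potentials, and for $N\le3$ for any shape-invariant potential. It is shown that their complete spectrum, discrete and continuous, is given by $N$ quadratic equations.

## I. Introduction

Supersymmetric quantum mechanics [1] relates Hamiltonians through their factorizations, and shape invariance [2] turns this relation into an exact solution. Aleixo, Balantekin and Cândido Ribeiro [3] used it to solve the Jaynes-Cummings model with the photon replaced by a shape-invariant system. Their construction has been extended to detuned and intensity-dependent couplings [4], to two potentials [5], and to supersymmetric hierarchies of Jaynes-Cummings Hamiltonians [6]. These models contain one two-level atom and reduce to $2\times2$ matrices.

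With $N$ atoms there are $2^N$ channels, and shape invariance alone no longer solves the problem. For the harmonic oscillator one has the Tavis-Cummings model, which Gaudin solved for unequal atomic frequencies [7]. Bethe-ansatz solutions are also known when the mode carries $su(2)$ or $su(1,1)$ [8], and Kundu [9] gave a common Lax operator for these cases and for their $q$-deformations. They correspond to mode spectra which are quadratic in the quantum number, or $q$-deformations of these. The Coulomb, Rosen-Morse and Eckart spectra are not of this kind, and we know of no integrable many-atom model for them.

In this article we construct such a model. The main step is to show that the coupling operator of Ref. [3] extends to a Lax operator, quadratic in the spectral parameter, precisely when the factorization energies have the form $\gamma\lambda^2+\beta/\lambda^2$. We then obtain a Hermitian $2^N$-channel Schrödinger operator with first-order couplings, $N$ arbitrary detunings and $N$ commuting charges. We prove that its solution is complete, including the continuum, which Ref. [3] set aside. The result is stated at the end of Sec. III E.

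We use the quantum inverse scattering method [10], quadratic equations for the eigenvalues of the charges [11], and the idea of Maillet and Niccoli [12] of generating a basis with the charges themselves. A Yangian structure in the hydrogen atom was noted earlier in Ref. [13].

## II. Shape Invariance

Let $A(a)$ be closed operators, for example $A=W(x)+d/dx$ in units $\hbar=2m=1$. We assume that

$$A(a_k)A^\dagger(a_k)=A^\dagger(a_{k+1})A(a_{k+1})+R(a_k),\qquad R(a_k)>0, \tag{2.1}$$

holds as an equality of self-adjoint operators for $k=1,\dots,N$. Put $A_k=A(a_{k+1})$ and $\varepsilon_k=\varepsilon_0+\sum_{j=1}^kR(a_j)$, where $\varepsilon_0$ is a free constant. Then

$$h_k\equiv A_k^\dagger A_k+\varepsilon_k,\qquad h_{k+1}=A_kA_k^\dagger+\varepsilon_k . \tag{2.2}$$

Our only further assumption is

$$\varepsilon_k=\gamma(\alpha+k)^2+\frac{\beta}{(\alpha+k)^2},\qquad k=0,\dots,N-1, \tag{2.3}$$

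with real constants such that $\alpha,\dots,\alpha+N-1$ are nonzero and of one sign.

For $N\le3$ this is no restriction. The functions $1,\lambda^2,\lambda^{-2}$ are independent at three distinct values of $\lambda^2$, so Eq. (2.3) can be solved for $\varepsilon_0,\gamma,\beta$ whatever the remainders are. For general $N$, substitution in Eq. (2.2) with $\lambda=\alpha+k$ gives the following examples, in the parameter ranges where Eq. (2.1) holds.

| Potential | $W(x)$ | $\gamma$ | $\beta$ |
|---|---|---|---|
| Coulomb | $-\lambda/x+b/\lambda$ | $0$ | $-b^2$ |
| Rosen-Morse I | $-\lambda\cot x+b/\lambda$ | $1$ | $-b^2$ |
| Rosen-Morse II | $-\lambda\tanh x+b/\lambda$ | $-1$ | $-b^2$ |
| Eckart | $-\lambda\coth x+b/\lambda$ | $-1$ | $-b^2$ |
| Scarf I | $-\lambda\cot x+b\csc x$ | $1$ | $0$ |
| Scarf II | $-\lambda\tanh x+b\,\mathrm{sech}\,x$ | $-1$ | $0$ |
| Pöschl-Teller | $-\lambda\coth x+b\,\mathrm{csch}\,x$ | $-1$ | $0$ |
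| Morse | $-\lambda-be^{-x}$ | $-1$ | $0$ |

Together with the oscillators, which Gaudin's model covers, these are the conventional potentials with translated parameters [1,2].

By Eq. (2.1) each $A_k^\dagger$ with $k<N$ is injective. In the polar decomposition $A_k=U_k(h_k-\varepsilon_k)^{1/2}$, the operator $U_k$ therefore carries $h_k$, restricted to $(\ker A_k)^\perp$, unitarily onto $h_{k+1}$. Hence the spectrum of $h_0$ lies in $\{\varepsilon_0,\dots,\varepsilon_{N-1}\}\cup[\varepsilon_N,\infty)$, and we may work in its spectral representation. There $A_k$ is multiplication by $\sqrt{E-\varepsilon_k}$, and the energy $E=\varepsilon_m$ is present only in $h_0,\dots,h_m$. This description applies equally to bound and continuum states.

## III. Generalization of the Tavis-Cummings Hamiltonian

### A. The operators

The channels are labelled by the occupations $\nu=(\nu_1,\dots,\nu_N)\in\{0,1\}^N$ of the atoms. We call $|\nu|=\sum_j\nu_j$ the level, write $|0\rangle$ for the channel of level zero, and define

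$$\lambda_k=\alpha+\tfrac{k-1}2+\sum_{j>k}\nu_j\quad(0\le k\le N),\qquad \Lambda=\lambda_N=\alpha+\tfrac{N-1}2 .$$

The free Hamiltonian is $H_0=h_{|\nu|}$. The first atom is coupled by the operator of Ref. [3],

$$S=\sigma_1^+A_k+\sigma_1^-A_k^\dagger,\qquad k=\nu_2+\dots+\nu_N,$$

which commutes with $H_0$ and obeys $S^2=H_0-\varepsilon_k$. Set

$$X=\lambda_1S,\qquad M=\lambda_1(1-2\nu_1),\qquad XM=-MX .$$

Atoms $k$ and $k+1$ are exchanged by Young's orthogonal form [14]. The operator $s_k$ is the identity when $\nu_k=\nu_{k+1}$. On the pair $|01\rangle,|10\rangle$ it is

$$s_k=\frac1{2\mu}\begin{pmatrix}-1&\ \mathrm{sgn}(\mu)\sqrt{4\mu^2-1}\\ \mathrm{sgn}(\mu)\sqrt{4\mu^2-1}&1\end{pmatrix},\qquad \mu=\lambda_{k+1}. \tag{3.1}$$

Our assumption on $\alpha$ gives $|\mu|>1/2$. The $s_k$ generate an orthogonal representation of the permutation group, with transpositions $P_{jk}$, and they commute with $H_0$. For an operator $O$ built from $X$, $M$ and $H_0$ we write $O_j=P_{1j}OP_{1j}$, with $P_{11}=1$. The excitation projector of atom $j$ is $n_j=P_{jN}\nu_NP_{jN}$.

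At fixed $H_0=E$ all these operators are $2^N\times2^N$ matrices. The entries of $X$ between levels $k$ and $k+1$ are $x_{\alpha+k}=(\alpha+k)\sqrt{E-\varepsilon_k}$, and Eq. (2.3) becomes

$$x_\lambda^2=E\lambda^2-\gamma\lambda^4-\beta . \tag{3.2}$$

For $E=\varepsilon_m$ with $m<N$ we have $x_{\alpha+m}=0$, and the physical states form the invariant block of levels $0,\dots,m$.

### B. The exchange relation

Let $\eta=2\sqrt{-\gamma}$, which is real or imaginary, and introduce

$$\ell(u,\lambda)=u^2+E+\eta u\lambda+\tfrac12\eta^2\lambda^2,\qquad L(u)=\ell(u,M)+\eta X .$$

From $XM=-MX$ and Eq. (3.2),

$$L(u)\,[\ell(u,-M)-\eta X]=\Delta(u)\equiv(u^2+E)^2+\eta^2\beta . \tag{3.3}$$

We now show that, with $s=s_1$,

$$(u-v+\eta s)L_1(u)L_2(v)=L_2(v)L_1(u)(u-v+\eta s). \tag{3.4}$$

Write $L=u^2+\eta uM+Z$. Comparing powers of $u$ and $v$, it suffices to prove

$$[O_1,M_2]=[M_1,O_2]=s(O_1-O_2)\quad\text{for }O=M,X,Z, \tag{3.5}$$

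$$[Z_1,Z_2]=\eta^2s(Z_1M_2-M_1Z_2). \tag{3.6}$$

Fix $\nu_3,\dots,\nu_N$ and put $\mu=\lambda_2$, $\mu_\pm=\mu\pm\frac12$. On the states $|11\rangle,|01\rangle,|10\rangle,|00\rangle$ we have $M=\mathrm{diag}(-\mu_+,\mu_+,-\mu_-,\mu_-)$, and Eq. (3.1) gives

$$M_2+s=\tfrac12+\mu(1-2\nu_2).$$

This commutes with $M$, $X$ and $Z$. Hence $[O_1,M_2]=[s,O_1]=s(O_1-O_2)$, and conjugation by $s$ gives the other half of Eq. (3.5).

Equation (3.5) and $XM=-MX$ imply

$$[X_1,M_2^2]+[M_1^2,X_2]=2s(X_1M_2-M_1X_2).$$

This cancels the terms of Eq. (3.6) which are linear in $X$. After removing a factor $\eta^2$, what remains is

$$[X_1,X_2]=E\,s(M_2-M_1)-\gamma\left\{2s(M_1^2M_2-M_1M_2^2)-[M_1^2,M_2^2]\right\}. \tag{3.7}$$

The left side is $[XsX,s]$. Both sides vanish on $|11\rangle$ and $|00\rangle$. On the other two states $M_j^2=M_j+\mu_+\mu_-$ and $XsX=\mathrm{diag}(x_{\mu_+}^2,x_{\mu_-}^2)$. Equation (3.7) thus reads

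$$\frac{x_{\mu_+}^2-x_{\mu_-}^2}{\mu_+^2-\mu_-^2}\,[M,s]=\left[E-\gamma(\mu_+^2+\mu_-^2)\right][M,s].$$

Since $[M,s]\neq0$, this holds if and only if $x_\lambda^2-E\lambda^2+\gamma\lambda^4$ is independent of $\lambda$. This proves Eq. (3.4). It also shows that condition (2.3) is necessary for Eq. (3.7), and hence for Eq. (3.4) when $\eta\ne0$.

### C. The conserved charges

Choose distinct real numbers $z_1,\dots,z_N$. If $\gamma<0$ we require $|z_j-z_k|>\eta$ for $j\ne k$. Define

$$r_{jk}=1+\frac{\eta P_{jk}}{z_j-z_k},\qquad c_j=\prod_{k\ne j}\Big(1+\frac{\eta}{z_j-z_k}\Big),$$

$$K_j=r_{j,j-1}\cdots r_{j1}\,L_j(z_j)\,r_{jN}\cdots r_{j,j+1}\equiv c_j\left[\ell(z_j,\alpha)+\eta q_j\right]. \tag{3.8}$$

The charges $q_j$ are regular at $\eta=0$, where

$$q_j=X_j+z_j(M_j-\alpha)+(z_j^2+E)\sum_{k\ne j}\frac{P_{jk}-1}{z_j-z_k}. \tag{3.9}$$

We derive their algebraic identities for $\eta\ne0$ and $2\alpha\notin\mathbb Z$. The remaining cases follow by continuity.

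To use an auxiliary spin we realize our matrices in a tensor product. Let $\mathcal W$ be the direct sum of the $sl(2)$ Verma modules of spins $l\in\alpha+\mathbb Z$. The copies of spin $\Lambda-\frac12$ in $\mathcal W\otimes(\mathbb C^2)^{\otimes N}$ are labelled by the intermediate spins $\lambda_k-\frac12$, that is, by $\nu$. In this basis:

- The ordinary transpositions of the factors $\mathbb C^2$ are given by Eq. (3.1), the recoupling matrix of two spins $\frac12$.
- $M=1+\mathbf l\cdot\boldsymbol\sigma_1$.
- $X$ is the invariant operator on $\mathcal W\otimes\mathbb C^2$ which exchanges the two copies of spin $\lambda-\frac12$ with amplitude $x_\lambda$. We define $x_\lambda$ for all $\lambda\in\alpha+\mathbb Z$ by Eq. (3.2).

The proof of Eq. (3.4) applies to every $\mu$, so Eq. (3.4) holds on $\mathcal W\otimes\mathbb C^2\otimes\mathbb C^2$. Taking differences of Casimir operators gives

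$$Y_k\equiv M_k+\sum_{j<k}P_{jk}=\lambda_k(1-2\nu_k)+\tfrac{k-1}2,\qquad \sum_kY_k=\Lambda^2-\lambda_0^2+\tfrac{N^2}4 . \tag{3.10}$$

Add an auxiliary spin, labelled $0$, put $r_{0j}(w)=1+\eta P_{0j}/w$, and let

$$t(u)=\mathrm{tr}_0\,L_0(u)\,r_{0N}(u-z_N)\cdots r_{01}(u-z_1).$$

By Eq. (3.4) and the Yang-Baxter equation for $r$, the operators $t(u)$ commute [10]. The residue at $z_j$ is $\eta K_j$, so the $q_j$ commute. The Yang-Baxter equation also shows that

$$\check r_k=\frac{(z_k-z_{k+1})s_k+\eta}{z_k-z_{k+1}+\eta}$$

intertwines $t(u)$ with the same operator with $z_k$ and $z_{k+1}$ interchanged. It interchanges $q_k$ and $q_{k+1}$ accordingly, and it fixes $|0\rangle$. We refer to this as reordering the atoms.

We have $\mathrm{tr}_0M_0=2$, $\mathrm{tr}_0M_0^2=2\lambda_0^2+\frac32$ and $\mathrm{tr}_0X_0=0$. With Eq. (3.10), the polynomial part of $t(u)$ is therefore the scalar

$$2u^2+\eta(N+2)u+2E+\eta\sum_jz_j+\eta^2\Big(\Lambda^2+\frac{N^2+3}{4}\Big).$$

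Put $p(u)=\prod_j(u-z_j)$. Comparing polynomial parts and residues gives

$$t(u)=\ell(u,\alpha)\frac{p(u+\eta)}{p(u)}+\ell(u+\eta,-\alpha)+\eta^2\sum_j\frac{c_jq_j}{u-z_j}. \tag{3.11}$$

For a $2\times2$ matrix let $\mathrm{adj}\,T=\mathrm{tr}\,T-T$. This operation reverses products of matrices whose entries belong to different spaces. The traces above give $\mathrm{adj}\,L(u-\eta)=\ell(u,-M)-\eta X$, and one has $r(w)\,\mathrm{adj}\,r(w-\eta)=1+\eta/w$.

Take $T=L_0r_{0N}\cdots r_{02}$. Then $K_1=T(z_1)$ and $t(z_1-\eta)=\mathrm{adj}\,T(z_1-\eta)$, both acting on atom 1 in place of the auxiliary spin. Using Eq. (3.3) and reordering,

$$K_j\,t(z_j-\eta)=c_j\Delta(z_j). \tag{3.12}$$

Insert Eq. (3.11) and use

$$\Delta(u)=\ell(u,\alpha)\ell(u,-\alpha)-\eta^2x_\alpha^2,\qquad c_j=1+\eta\sum_{k\ne j}\frac{c_k}{z_j-z_k-\eta}.$$

The second identity is the partial-fraction expansion of $p(u+\eta)/p(u)$ at $u=z_j-\eta$. After division by $c_j\eta^2$, Eq. (3.12) becomes

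$$q_j^2+2\alpha z_jq_j+\left[\ell(z_j,\alpha)+\eta q_j\right]\sum_{k\ne j}\frac{c_k\,(q_j-q_k)}{z_j-z_k-\eta}=\alpha^2(E-\varepsilon_0). \tag{3.13}$$

### D. The Hamiltonian

The coefficient of $1/u$ in $t(u)$ gives

$$\sum_jK_j=\sum_j(z_j^2+E)+\eta\sum_j(X_j+z_j\hat Y_j)+\eta^2B,$$

where, by Eq. (3.10) for $k=N$,

$$\hat Y_j=M_j+\sum_{i\ne j}P_{ij}=\Lambda(1-2n_j)+\tfrac{N-1}2,$$

and

$$B=\tfrac12\sum_jM_j^2+\sum_{j<k}M_jP_{jk}+\sum_{i<j<k}P_{ik}P_{ij}.$$

The antisymmetric part of $B$ is $\frac12\sum_{j<k}[\hat Y_j,P_{jk}]$. For the symmetric part we use the spin-$\frac12$ identities

$$M_j^2=M_j+\lambda_0^2-\tfrac14,\qquad \{M_j,P_{jk}\}=M_j+M_k+2P_{jk}-2,$$

$$\{P_{ik},P_{ij}\}=P_{ij}+P_{ik}+P_{jk}-1 .$$

They reduce it to $\frac N2(\lambda_0^2+\sum_kY_k)$ plus a constant, which is a scalar by Eq. (3.10). Equation (3.8) and reordering give $\langle0|q_j|0\rangle=0$, and this fixes the overall scalar. We obtain

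$$\sum_jc_jq_j=\sum_jX_j+D,\qquad D=-2\Lambda\sum_jz_jn_j-\eta\Lambda\sum_{j<k}[n_j,P_{jk}]. \tag{3.14}$$

All dependence on $E$ outside the $X_j$ has cancelled. The matrix $D$ is constant and preserves the level.

Hermiticity depends on the sign of $\gamma$.

- For $\gamma=0$ the charges (3.9) and $D$ are Hermitian. We put $G=1$.
- For $\gamma>0$, $\eta$ is imaginary and $D$ is Hermitian. Moreover $r_{jk}^\dagger=r_{kj}$, the product $r_{jk}r_{kj}$ is a scalar, and $LL^\dagger=\Delta$ for real $u$. Each $K_j$ is thus a multiple of a unitary matrix, and $q_j$ is normal. We again put $G=1$.
- For $\gamma<0$, let $G=r_{12}r_{13}\cdots r_{1N}r_{23}\cdots r_{N-1,N}$. By the Yang-Baxter equation $G$ equals the reversed product, so it is Hermitian. It stays invertible as $\eta$ decreases to zero, where it is $1$, so it is positive. The same equation shows that $G$ reverses the order of the $r_{0j}$ in $t(u)$, which gives $Gq_j=q_j^\dagger G$.

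In every case the $q_j$ are simultaneously diagonalizable on the physical states. Since $G$ commutes with $H_0$ and with $\sum_jX_j$, the Hamiltonian

$$\boxed{H=H_0+g\sum_{j=1}^NX_j+g\,G^{1/2}DG^{-1/2}} \tag{3.15}$$

equals $G^{1/2}(H_0+g\sum_jc_jq_j)G^{-1/2}$ and is symmetric for real $g$. Because $X^2=\lambda_1^2(H_0-\varepsilon_k)$, the interaction has relative bound zero, so $H$ is self-adjoint on the domain of $H_0$.

For the potentials of Sec. II, $H$ is a local matrix Schrödinger operator with first-order couplings. The numbers $-2g\Lambda z_j$ are the atomic detunings. The commutator term in $D$ is an exchange interaction like the one in Kundu's model [9], and it is absent for the Coulomb potential.

### E. The spectrum

We first construct a basis. Moving the $r$'s together and using $r_{jk}r_{kj}=1-\eta^2/(z_j-z_k)^2$, induction on $n$ gives

$$K_1\cdots K_n=\prod_{j<k\le n}r_{jk}r_{kj}\ \prod_{j=1}^n\big[L_j(z_j)\,r_{jN}\cdots r_{j,n+1}\big].$$

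Each remaining $r$ can be moved to the right of all the $L$'s. Hence

$$\frac{K_1\cdots K_n}{c_1\cdots c_n}\,|0\rangle=L_1(z_1)\cdots L_n(z_n)|0\rangle . \tag{3.16}$$

The level-$n$ component of $q_1\cdots q_n|0\rangle$ is therefore that of $X_1\cdots X_n|0\rangle$. The level-raising parts of the $X_j$ commute by Eq. (3.7). Applying them in the order $X_1,\dots,X_n$ gives $|1\cdots1\,0\cdots0\rangle$ multiplied by $x_\alpha\cdots x_{\alpha+n-1}$ and by nonzero off-diagonal entries of Eq. (3.1).

For a subset $I$ with $n$ elements write $q_I=\prod_{j\in I}q_j$. Reorder the atoms with the shortest product of $\check r$'s which carries $\{1,\dots,n\}$ to $I$. Each factor raises the weight $\sum_jj\nu_j$ by at most one, and does so with a nonzero coefficient. Thus, if $x_\alpha\cdots x_{\alpha+n-1}\ne0$, the vector $q_I|0\rangle$ is a nonzero multiple of the channel $I$ plus channels of lower level, or of the same level and lower weight. The vectors $q_I|0\rangle$ form a triangular basis of the physical states, where $|I|\le m$ if $E=\varepsilon_m$.

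Next regard Eqs. (3.13) as equations for numbers $q_j$, and let $\mathcal A$ be the polynomial algebra modulo these equations. Their quadratic parts are independent of $E$ and equal

$$q_j\sum_kC_{jk}c_kq_k,\qquad C_{jk}=\frac{\eta}{\eta+z_k-z_j},$$

with $C=1$ at $\eta=0$. By Cauchy's formula the principal minors of $C$ are products of the nonzero numbers $(z_j-z_k)^2/[(z_j-z_k)^2-\eta^2]$. The quadratic parts therefore have no common zero other than $q=0$. By Bézout's theorem the quotient by the quadratic parts has dimension $2^N$.

The $2^N$ monomials $q_I$ are independent in this graded quotient. Indeed, a relation of degree $n$ would, for $E>\varepsilon_{N-1}$, express a combination of the $q_I|0\rangle$ with $|I|=n$ through lower levels, which contradicts triangularity. Hence the $q_I$ span $\mathcal A$ for every $E$.

For $E>\varepsilon_{N-1}$, the map $f\mapsto f(q)|0\rangle$ is now an isomorphism from $\mathcal A$ to the space of channels. Since the charges are diagonalizable, Eqs. (3.13) have exactly $2^N$ distinct solutions, and each is a simple joint eigenvalue.

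It remains to treat $E=\varepsilon_m$ with $m<N$. Put $\rho=\alpha+m$, so that $\Delta(u)=\ell(u,\rho)\ell(u,-\rho)$. For a polynomial $Q$ define

$$f_j(Q)=q_jQ(z_j)-\frac{\ell(z_j,\rho)Q(z_j-\eta)-\ell(z_j,\alpha)Q(z_j)}{\eta}.$$

At $\eta=0$ this means $(q_j-mz_j)Q(z_j)+(z_j^2+E)Q'(z_j)$. We shall show that the physical solutions are exactly those for which

$$f_1(Q)=\dots=f_N(Q)=0\quad\text{for some }Q\ne0\text{ of degree at most }m. \tag{3.17}$$

This condition says that the minors $d_I=\det[f_j(u^i)]_{j\in I,\ 0\le i\le m}$ vanish for all $|I|=m+1$.

We first prove the operator identity $d_I|0\rangle=0$. By reordering take $I=\{1,\dots,m+1\}$. By Eq. (3.16) the vector $d_I|0\rangle$ does not involve the other atoms, so we may take $N=m+1$. The identity is rational in the $z_j$ and continuous in $\eta$. We may thus assume $\eta\neq0$ and take the $z_j$ large and widely separated.

On a physical joint eigenvector let $K_j=c_j\kappa_j$. By Eq. (3.12), $\kappa_j\ne0$. For $\deg Q\le m$ consider the polynomial

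$$F_Q(u)=p(u)\Big[t(u)Q(u)-\ell(u,\rho)\frac{p(u+\eta)}{p(u)}Q(u-\eta)-\ell(u+\eta,-\rho)Q(u+\eta)\Big].$$

For $Q=u^i$, Eq. (3.11) shows that the bracket is $\eta^2(i-m)(2\Lambda+m-i)u^i+O(u^{i-1})$. Hence $\deg F_Q\le N+m-1$, which here equals $2N-2$. Equations (3.8) and (3.12) give

$$F_Q(z_j)=\eta\,p(z_j+\eta)f_j(Q),\qquad F_Q(z_j-\eta)=-\eta\,p(z_j-\eta)\frac{\ell(z_j,-\rho)}{\kappa_j}f_j(Q). \tag{3.18}$$

The residues of $F_Q(u)/[p(u)p(u+\eta)]$ sum to zero, so

$$\sum_j\frac1{p'(z_j)}\Big[1-\frac{\ell(z_j,-\rho)}{\kappa_j}\Big]f_j(Q)=0 .$$

The linear forms $f_j$ are therefore dependent, and $d_I=0$, unless $\kappa_j=\ell(z_j,-\rho)$ for all $j$.

These exceptional values are the eigenvalues on the unphysical channel $|1\cdots1\rangle$, and they cannot occur on the physical block. To see this, scale all the $z_j$ to infinity. Then $\sum_j(K_j-z_j^2)/(\eta z_j)$ tends to $\sum_kY_k=\Lambda^2-\lambda_0^2+N^2/4$. Its value at level $N$ differs from its values at all lower levels, because $\alpha,\dots,\alpha+N-1$ have one sign. So $d_I$ vanishes on every physical eigenvector, and diagonalizability gives $d_I|0\rangle=0$.

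Return to general $N$. Each $d_I$ is a nonzero Vandermonde determinant times $q_I$, plus square-free monomials of lower degree in the same variables. The quotient of $\mathcal A$ by the minors is therefore spanned by the $q_I$ with $|I|\le m$. These produce a basis of the physical block from $|0\rangle$, so the quotient is isomorphic to that block. Its points are the joint eigenvalues, and they are simple as before. We have proved the following.

**Result.** *Assume Eqs. (2.1) and (2.3), and choose the $z_j$ as in Sec. III C. The Hamiltonian (3.15) is self-adjoint and commutes with $H_0$ and with the $N$ commuting charges $G^{1/2}q_jG^{-1/2}$. To each eigenstate or continuum state of $h_0$ with energy $E$ there correspond the energies*

$$\mathcal E=E+g\sum_{j=1}^Nc_jq_j , \tag{3.19}$$

*and these exhaust the spectral decomposition of $H$. If $E>\varepsilon_{N-1}$, then $q$ runs over all solutions of Eqs. (3.13), which number exactly $2^N$. If $E=\varepsilon_m$ with $m<N$, then $q$ runs over the solutions which satisfy Eq. (3.17), which number exactly $\sum_{k\le m}\binom Nk$.*

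The eigenvector in the space of channels is $G^{-1/2}|\Psi\rangle$. Here $\langle\Psi|$ solves the triangular system which equates $\langle\Psi|q_I|0\rangle$ to the product of the eigenvalues $q_j$, $j\in I$. The wave function is obtained by multiplying each level-$k$ component by $\prod_{i<k}(E-\varepsilon_i)^{-1/2}A_{k-1}\cdots A_0\psi_E$, where $h_0\psi_E=E\psi_E$.

When $\eta\neq0$ and all $\Delta(z_j)\ne0$, Eqs. (3.17) and (3.18) give $F_Q$ a total of $2N$ zeros, so $F_Q\equiv0$. The zeros $w$ of $Q$ then obey the Bethe equations

$$\ell(w,\rho)\,p(w+\eta)\,Q(w-\eta)+\ell(w+\eta,-\rho)\,p(w)\,Q(w+\eta)=0 . \tag{3.20}$$

### F. Examples

For $N=1$, Eq. (3.13) gives $q=-\alpha z\pm|\alpha|\sqrt{z^2+E-\varepsilon_0}$. With $z=0$ and $g\alpha=\sqrt{\hbar\Omega}$, Eq. (3.15) is $S^2+\sqrt{\hbar\Omega}\,S+\varepsilon_0$, the Hamiltonian of Ref. [3]. For $z\ne0$ it is the nonresonant model of Ref. [4]. The exceptional ground state is the case $m=0$ of Eq. (3.17), which forces $q=0$.

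For $N=2$ and $\alpha>0$, put $\alpha'=\alpha+1$, $\zeta=z_1+z_2$ and $\delta=z_2-z_1$. Use the basis $|00\rangle,|+\rangle,|-\rangle,|11\rangle$, where $s|\pm\rangle=\pm|\pm\rangle$. For $\gamma\ge0$,

$$H=\mathrm{diag}(h_0,h_1,h_1,h_2)+g\begin{pmatrix}0&y_0A_0^\dagger&0&0\\ y_0A_0&-\alpha\zeta&-\sqrt{\alpha\alpha'}(\delta+\eta)&y_1A_1^\dagger\\ 0&-\sqrt{\alpha\alpha'}(\delta-\eta)&-\alpha'\zeta&0\\ 0&y_1A_1&0&-2\Lambda\zeta\end{pmatrix},$$

with $y_0=\alpha\sqrt{2\alpha'/\Lambda}$ and $y_1=\alpha'\sqrt{2\alpha/\Lambda}$. For $\gamma<0$ both $\delta\pm\eta$ are replaced by $\mathrm{sgn}(\delta)\sqrt{\delta^2-\eta^2}$. At $E=\varepsilon_1$ the energies $\varepsilon_1+gv$ satisfy

$$v\left[(v+\alpha\zeta)(v+\alpha'\zeta)-\alpha\alpha'(\delta^2-\eta^2)\right]=y_0^2R(a_1)(v+\alpha'\zeta).$$

Equation (3.20) with one root gives the same cubic, with $v=-\alpha'(2w+\eta)$.

For the Coulomb potential with a positive integer $\alpha$, the channels are the radial equations of a hydrogen atom carrying $N$ spins at total angular momentum $\Lambda-\frac12$. Up to normalization, $X_j$ is the scalar product of $\boldsymbol\sigma_j$ with the Runge-Lenz vector. Equations (3.13) become

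$$q_j^2+2\alpha z_jq_j+(z_j^2+E)\sum_{k\ne j}\frac{q_j-q_k}{z_j-z_k}=\alpha^2E+b^2 .$$

They give the bound states at $E=-b^2/(\alpha+m)^2$, subject to Eq. (3.17) when $m<N$, and the $2^N$ continuum branches at $E>0$.

Finally take $\gamma=0$, $\beta=-\omega\alpha^3/2$ and $g=g_0/\alpha$, and let $\alpha\to\infty$. Then $\varepsilon_k-\varepsilon_0\to\omega k$ and Eq. (3.1) becomes the ordinary exchange of two atoms. At fixed $E-\varepsilon_0$ the interaction tends to $g_0\sum_j(\sigma_j^+A+\sigma_j^-A^\dagger-2z_j\nu_j)$, which is Gaudin's model [7].

## IV. Conclusions

We have extended the shape-invariant Jaynes-Cummings Hamiltonian from one atom to any number of inequivalent atoms. The diagonalization of the resulting $2^N$-channel problem reduces to $N$ quadratic equations, and their solutions account for every bound and continuum state. The construction includes the Coulomb, Rosen-Morse and Eckart potentials, which lie outside the Lie-algebraic many-atom models, and it is Hermitian for either sign of $\gamma$.

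The atoms are exchanged by Eq. (3.1), and we make no claim about the Hamiltonian built with ordinary exchange at finite $\alpha$. For $N\ge4$ condition (2.3) is a real restriction, which our Lax operator cannot avoid. In particular, potentials whose parameters are related by scaling [15] are in general covered only for $N\le3$. Replacing the permutation group by its Hecke algebra is a natural way to approach larger $N$ for them, and we leave this open.
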